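\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\opL}{\mathrm{L}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
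\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\JMS}{JMS}

\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Jordan algebras with full multiplication semigroup]{Jordan algebras with full multiplication semigroup: classification and linear word length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal J$ be a Jordan algebra of finite dimension $d\ge2$ over a field $\mathbb K$ with $\operatorname{char}\mathbb K\ne2$, and let $\mathrm{JMS}(\mathcal J)$ be the semigroup generated by the operators $\mathrm L_a(x):=a\circ x$. Gogi\'c, Kazalicki and Toma\v{s}evi\'c proved that $\mathrm{JMS}(\mathcal J)=\mathrm{End}_{\mathbb K}(\mathcal J)$ when $\mathcal J=M_n(\mathbb K)^+$. We determine all $\mathcal J$ with this property: they are the reduced central simple Jordan algebras, together with the algebras of symmetric elements of orthogonal involutions on central simple algebras of index $2$. For each of them we prove that every endomorphism is a product of at most $cd$ multiplication operators, where $c$ is an absolute constant, and that some endomorphism needs at least $d+1$. In particular, the maximal word length for $M_n(\mathbb K)^+$ has order exactly $n^2$, uniformly in the field. The proof first obtains short words for elementary matrices from idempotents, and then runs a block elimination whose errors are confined to smaller and smaller subspaces.
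\end{abstract}

\keywords{Jordan algebra, multiplication operator, word length, Peirce decomposition, transvection, algebra with involution}
\subjclass[2020]{17C20, 17C55, 15A23, 20M20}

\maketitle

\section{Introduction}

Throughout, $\K$ is a field with $\operatorname{char}\K\ne2$, and $(\J,\circ)$ is a Jordan algebra over $\K$ of finite dimension $d\ge2$. Each $a\in\J$ defines a \emph{multiplication operator} $\opL_a(x):=a\circ x$, and these operators generate the \emph{Jordan multiplication semigroup}
\[
\JMS(\J):=\langle \opL_a:a\in\J\rangle\subseteq\End_\K(\J).
\]
Here $\End_\K(\J)$ consists of all endomorphisms of the underlying vector space. We define the \emph{length} of $T\in\End_\K(\J)$ and the \emph{maximal word length} of $\J$ by
\[
\ell(T):=\inf\{k\ge1:T=\opL_{a_1}\cdots\opL_{a_k}\text{ for some }a_i\in\J\},
\qquad
\ell(\J):=\sup_T\ell(T),
\]
with $\inf\emptyset=\infty$. For an associative algebra $A$, we write $A^+$ for $A$ with the product $x\circ y:=(xy+yx)/2$. If $\sigma$ is an involution of $A$, then $H(A,\sigma)$ is the subalgebra of $A^+$ fixed by $\sigma$. Our references for Jordan algebras and for involutions are \cite{Jacobson1968} and \cite{KMRT}.

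The operators $\opL_a$ form a linear space, so the study of $\JMS(\J)$ is an instance of the problem of factoring matrices over a given subspace. De Seguins Pazzis \cite{dSP} showed that every subspace of $M_d(\K)$ of codimension less than $d-1$ generates $M_d(\K)$ as a semigroup. Ye and Lim \cite{YeLim} showed that every complex $d\times d$ matrix is a product of $O(d)$ Toeplitz matrices, which is the order predicted by counting parameters.

Our point of departure is the theorem of Gogi\'c, Kazalicki and Toma\v{s}evi\'c \cite[Theorem~1.1]{GKT} that
\[
\JMS(M_n(\K)^+)=\End_\K(M_n(\K)).
\]
They later applied it to rigidity questions in \cite{GKTrigid}. Their paper gives no bound on the length, and its proof passes through Gaussian elimination with on the order of $n^4$ elementary transvections. In \cite[Remark~5.1]{GKT} they ask how the maximal and typical lengths depend on $n$ and $\K$, and to which other Jordan algebras the theorem extends. Gogi\'c and Toma\v{s}evi\'c \cite{GTwords} have since studied a different length problem in simple Jordan algebras, in which elements, rather than operators, are written as nested products of idempotents.

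We answer the second question in finite dimension, and the first up to an absolute constant. Recall that a central simple Jordan algebra is \emph{reduced} if its unit is a sum of orthogonal idempotents $e_i$ with $\{x:e_i\circ x=x\}=\K e_i$.

\begin{theorem}\label{thm:main}
Let $\J$ be a Jordan algebra of finite dimension $d\ge2$ over a field $\K$ with $\operatorname{char}\K\neq2$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\JMS(\J)=\End_\K(\J)$.
\item $\J$ is central simple, and $\dim\ker\opL_a=1$ for some $a\in\J$.
\item Either $\J$ is central simple and reduced, or $\J\cong H(M_n(D),\sigma)$, where $n\ge1$, $D$ is a quaternion division algebra over $\K$, and $\sigma$ is an orthogonal involution.
\end{enumerate}
If these conditions hold, then
\[
d+1\le\ell(\J)\le c\,d,
\]
where $c$ is a constant independent of $\J$ and $\K$.
\end{theorem}

Since $M_n(\K)^+$ is reduced, we obtain a sharp form of the theorem of \cite{GKT}.

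\begin{corollary}\label{cor:matrices}
For every $n\ge2$ and every field $\K$ with $\operatorname{char}\K\ne2$,
\[
n^2+1\le\ell(M_n(\K)^+)\le c\,n^2.
\]
\end{corollary}

Condition (iii) covers symmetric matrices, hermitian matrices over composition algebras, reduced Albert algebras, and the simple Euclidean Jordan algebras. Over a finite or algebraically closed field it covers every central simple Jordan algebra. In general, however, central simplicity is not enough. For example, if $B$ is a central simple associative algebra, then $B^+$ satisfies (i) only when $B$ is a matrix algebra over $\K$ (see the proof of Proposition~\ref{prop:necessity}).

The first half of the proof establishes the following statement. Relative to a basis, an \emph{elementary transvection} adds a multiple of one basis vector to another, and a \emph{dilation} multiplies one basis vector by a scalar, possibly zero. Both fix the remaining basis vectors.

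\begin{theorem}\label{thm:local}
Every algebra as in Theorem~\ref{thm:main}{\rm(iii)} has a basis relative to which all elementary transvections and all dilations have length bounded by an absolute constant.
\end{theorem}

Sections~\ref{sec:homologies} and~\ref{sec:elementary} prove this theorem. The construction in \cite{GKT} starts from square-zero elements, and an algebra such as the real symmetric matrices has none except $0$. We start instead from idempotents, which yield one-parameter groups of homologies. Two such groups in general position produce transvections. Linear groups generated by groups of homologies were studied by Cohen, Cuypers and Sterk \cite{CCS}; we prove the quantitative statement that we need directly. From \cite{GKT} we borrow a four-factor scalar identity, the propagation of transvections along a graph, and the reduction of singular operators to a single one of corank one.

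Theorem~\ref{thm:local} gives only $\ell(\J)=O(d^2)$, because an elementary matrix carries one parameter. Section~\ref{sec:blocks} obtains the linear bound by using multiplication operators that carry a fixed proportion of $d$ parameters. We do not know short words for the inverses of these operators, so we allow them to leave an uncontrolled error on one diagonal block. Block elimination tolerates such errors and shrinks the support of an operator by the factor $2/3$ in each round. Section~\ref{sec:necessary} proves the necessity of (iii) and the lower bound, and completes the proof. The field $\F_3$ needs a separate argument for Theorem~\ref{thm:local}, which is given in Appendix~\ref{app:F3}. No computer calculation is used.

\section{Idempotents and homologies}\label{sec:homologies}

In this section we fix notation and construct short words for homologies. All constants implied by $O(\cdot)$ are absolute. We call the operators of a given kind \emph{short} if their lengths are $O(1)$, uniformly in $\K$, $\J$ and all choices made. Thus a product of boundedly many short operators is short.

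We use the following standard facts; see \cite[Chapters~III, V, VI and~IX]{Jacobson1968} and \cite[\S\S2, 4 and~37]{KMRT}.

\begin{enumerate}[label={\rm(S\arabic*)}]
\item An idempotent $e$ gives the Peirce decomposition $\J=\J_1(e)\oplus\J_{1/2}(e)\oplus\J_0(e)$ into eigenspaces of $\opL_e$. For $a\in\J_1(e)$, the operator $\opL_a$ preserves the three summands and vanishes on $\J_0(e)$. The map $a\mapsto2\opL_a|_{\J_{1/2}(e)}$ is a unital homomorphism from $\J_1(e)$ to $\End_\K(\J_{1/2}(e))^+$.

\item A central simple $\J$ is unital and is of one of the following kinds: a spin factor $\K1\oplus V$, where $v^2=q(v)1$ for a nondegenerate quadratic form $q$ of dimension at least $2$; an algebra $H(A,\sigma)$, where $(A,\sigma)$ is central simple as an algebra with involution; or an Albert algebra. An Albert algebra is either reduced or has anisotropic cubic norm.

\item Let $\J$ be reduced, with $1=e_1+\dots+e_n$ as in the definition. Then $\J=\bigoplus_{i\le j}\J_{ij}$, where $\J_{ii}=\J_1(e_i)$ and $\J_{ij}=\J_{ji}=\J_{1/2}(e_i)\cap\J_{1/2}(e_j)\neq0$ for $i\ne j$. The corner $\J_1(e_i+e_j)$ is a spin factor, and
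\[
x^2=\nu(x)(e_i+e_j)\qquad(x\in\J_{ij})
\]
for a nondegenerate quadratic form $\nu$ on $\J_{ij}$. The algebras with $n=2$ are the spin factors for which $q$ represents $1$. If $n\ge3$, then
\[
\J\cong H_n(C,\gamma):=\{X\in M_n(C):X=\gamma^{-1}\bar X^t\gamma\},\qquad e_i=E_{ii},
\]
where $\gamma\in\GL_n(\K)$ is diagonal and $C$ is a composition algebra, associative if $n\ge4$.

\item We call $\J=H(M_n(D),\sigma)$ as in Theorem~\ref{thm:main}(iii) \emph{skew-quaternionic}, since $\sigma$ is adjoint to a skew-hermitian form. In this case $\K$ is infinite. After diagonalizing the form, the $e_i:=E_{ii}$ lie in $\J$, and we define $\J_{ij}$ as in (S3). If $p\in\J$ is an idempotent of rank one over $D$, then $\sigma$ induces an orthogonal involution on $pM_n(D)p\cong D$. Hence $\J_1(p)$ has a basis $(p,u,v)$ in which $u,v$ are anticommuting pure quaternions. Any nonzero pure quaternion in $\J_1(p)$ can serve as $u$.
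\end{enumerate}

Until the end of Section~\ref{sec:blocks}, $\J$ satisfies Theorem~\ref{thm:main}(iii). An idempotent $p$ is called \emph{primitive} if $\J_1(p)=\K p\ne0$ in the reduced case, and if it has rank one over $D$ in the skew-quaternionic case. Let $\tr$ be the generic trace, scaled so that primitive idempotents have trace $1$, and put
\[
\inner xy:=\tr(x\circ y).
\]
This symmetric form is nondegenerate, the spaces $\J_{ij}$ are mutually orthogonal, and the bases in (S4) are orthogonal. Every $\opL_a$ is self-adjoint, so reversing a word shows that
\begin{equation}\label{eq:adjoint}
\ell(T^*)=\ell(T).
\end{equation}

We write $x\otimes y$ for the operator $z\mapsto\inner yz x$. If $\inner ww\ne0$, the \emph{homologies} with centre $w$ are
\[
h_w(s):=\id+\frac{s-1}{\inner ww}\,w\otimes w\qquad(s\in\K).
\]
An operator is \emph{supported} on a nondegenerate subspace $E$ if it preserves $E$ and is the identity on $E^\perp$.

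For an idempotent $e$, let $[\alpha,\beta,\delta]_e$ be the operator that acts on $\J_1(e)$, $\J_{1/2}(e)$, $\J_0(e)$ by the scalars $\alpha,\beta,\delta$, respectively.

\begin{lemma}\label{lem:torus}
If $|\K|\ge5$, then $[\alpha,\beta,\delta]_e$ is short for every idempotent $e$, every $\alpha\in\K$ and all $\beta,\delta\in\K^\times$.
\end{lemma}

\begin{proof}
Put $m(s):=\opL_{1+(s-1)e}=[s,(1+s)/2,1]_e$. We use the identity of \cite[Lemma~4.6]{GKT}: for $\theta\notin\{0,2,-2,-4\}$, the scalars
\[
s_1=-\frac8{\theta(\theta+2)},\quad
s_2=\frac{\theta+2}{\theta-2},\quad
s_3=\frac{(\theta-2)(\theta+4)}8,\quad
s_4=-\frac\theta{\theta+4}
\]
satisfy $\prod s_k=1$ and $\prod(1+s_k)=\theta$. Hence $[1,\theta/16,1]_e=\prod m(s_k)$ has length at most $4$.

This misses at most three nonzero values of the middle entry. If $|\K|\ge9$, every element of $\K^\times$ is therefore a product of two of the values obtained. Over $\F_7$, the choice $\theta=-1$ gives $[1,3,1]_e$, and over $\F_5$ we have $m(2)m(3)=[1,3,1]_e$. In both fields $3$ generates $\K^\times$. So $[1,\beta,1]_e$ is short for all $\beta\in\K^\times$.

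Multiplying $m(s)$ by such an operator shows that $[s,1,1]_e$ is short for $s\ne-1$. The case $s=-1$ follows by writing $-1=t\cdot(-t^{-1})$ with $t\notin\{0,\pm1\}$. Finally, multiply by $\opL_{\delta1}=\delta\id$.
\end{proof}

In the reduced case this gives the homologies $h_p(s)=[s,1,1]_p$ for primitive $p$. In the skew-quaternionic case $\J_1(p)$ has dimension three, and one more step is needed. The point is that an invertible monomial $3\times3$ matrix whose permutation is a $3$-cycle has scalar cube, which supplies inverses.

\begin{lemma}\label{lem:skew}
Let $\J$ be skew-quaternionic, and let $(p,u,v)$ be as in {\rm(S4)}. Every invertible operator that is supported on $\J_1(p)$ and monomial in this basis is short. The operator $h_v(0)$ is also short.
\end{lemma}

\begin{proof}
Write $u^2=\omega p$ with $\omega\in\K$ a nonsquare, and let $\K[u]$ be the field $\K p\oplus\K u$. Identify $\J_{1/2}(p)$ with $pM_n(D)(1-p)$ by $X\mapsto X+X^\sigma$. For $z=\alpha p+\mu u$ and $\beta\in\K$, the operator $\opL_{z+\beta(1-p)}$ acts on
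\[
\K[u],\qquad \K v,\qquad \J_{1/2}(p),\qquad \J_0(p)
\]
as left multiplication by $z$, $\alpha$, $(z+\beta p)/2$ and $\beta$, respectively. In particular,
\[
\opL_{u+(1-p)}\opL_{u-(1-p)}=[\omega,(\omega-1)/4,-1]_p\,h_v(0),
\]
so $h_v(0)$ is short by Lemma~\ref{lem:torus}.

Now let $z_k=\alpha_kp+\mu_ku$ with $\alpha_k\mu_k\ne0$ for $k=1,2$. Choose $\lambda\in\K$ such that $\beta_1:=\lambda\mu_1-\alpha_1$ and $\beta_2:=-\lambda\mu_2-\alpha_2$ are nonzero. Then
\[
(z_1+\beta_1p)(z_2+\beta_2p)=\mu_1\mu_2(\omega-\lambda^2)p\ne0.
\]
So $\opL_{z_1+\beta_1(1-p)}\opL_{z_2+\beta_2(1-p)}$ acts by nonzero scalars on $\J_{1/2}(p)$ and $\J_0(p)$, and Lemma~\ref{lem:torus} removes them. We obtain a short operator $g(z_1,z_2)$, supported on $\J_1(p)$, that multiplies $\K[u]$ by $z_1z_2$ and $v$ by $\alpha_1\alpha_2$.

For $t\in\K^\times$ put $z_t:=p+tu$, so that $z_t^{-1}=(p-tu)/(1-\omega t^2)$, and define
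\[
g_t:=g(z_t,uz_t^{-1}),\qquad k_t:=g(z_t,z_t^{-1}).
\]
Both are monomial. The operator $g_t$ interchanges the lines $\K p$ and $\K u$. Exchanging the roles of $u$ and $v$ gives a short monomial operator that interchanges $\K p$ and $\K v$. Thus every permutation of the three lines is induced by a short invertible monomial operator.

It follows that every short invertible monomial operator $g$ has a short inverse. Indeed, choose a short invertible monomial $\pi$ such that $g\pi$ induces a $3$-cycle. Then $(g\pi)^3=[s,1,1]_p$ with $s\ne0$, and
\[
g^{-1}=\pi(g\pi)^2[s^{-1},1,1]_p.
\]
Finally, $g_tk_t^{-1}$ multiplies $\K[u]$ by $u$ and $v$ by $-\omega t$. Hence $h_v(t)=g_tk_t^{-1}k_1g_1^{-1}$ is short. Its conjugates give all invertible diagonal operators, and the lemma follows.
\end{proof}

The two lemmas together give the result of this section.

\begin{proposition}\label{prop:homologies}
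If $|\K|\ge5$, then $h_p(s)$ is short for every primitive idempotent $p$ and every $s\in\K^\times$. \qed
\end{proposition}

\section{From homologies to elementary matrices}\label{sec:elementary}

We now prove Theorem~\ref{thm:local}. The first step is to conjugate one group of homologies so that it has the same centre as another, but a different fixed hyperplane.

\begin{lemma}\label{lem:pair}
Let $|\K|\ge5$. Let $p,p'\in\J$ be nonisotropic vectors such that $h_p(s)$ and $h_{p'}(s)$ are short for all $s\in\K^\times$, and assume that
\[
\rho:=\frac{\inner p{p'}^2}{\inner pp\inner{p'}{p'}}\ne0.
\]
If $\K=\F_5$, assume also that $\rho$ is a square. Then $\id+p\otimes y$ is short for every $y\in(\K p+\K p')\cap p^\perp$.
\end{lemma}

\begin{proof}
We may assume that $p$ and $p'$ are linearly independent. Choose $\alpha\in\K$ with
\[
\alpha\notin\{0,-1,-\rho^{-1}\},\qquad\rho\alpha^2+\alpha+1\ne0.
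\]
At most five values are excluded, and over $\F_5$, where $\rho=\pm1$, we can take $\alpha=2$. Put $\beta:=(\rho\alpha)^{-1}$. Then $(1+\alpha)(1+\beta)\notin\{0,1\}$. Let $h:=h_p(1+\alpha)$ and $k:=h_{p'}(1+\beta)$. The vectors
\[
hp'=p'+\alpha\frac{\inner p{p'}}{\inner pp}p,
\qquad
kp=p+\beta\frac{\inner p{p'}}{\inner{p'}{p'}}p'
\]
are proportional, because $\alpha\beta\rho=1$. Passing to $h^{-1}$ and $k^{-1}$ replaces $\alpha,\beta$ by $-\alpha/(1+\alpha)$ and $-\beta/(1+\beta)$. Since $(1+\alpha)(1+\beta)\ne1$, the vectors $h^{-1}p'$ and $k^{-1}p$ are not proportional.

Thus $g:=k^{-1}h$ satisfies $gp'\in\K p$ and $(g^*)^{-1}p'=kh^{-1}p'\notin\K p$. Consequently
\[
gh_{p'}(s)g^{-1}=\id+(s-1)\,p\otimes w,
\]
where $w\in\K p+\K p'$, $w\notin\K p$ and $\inner wp=1$. With $w_0:=p/\inner pp$, we get the short operators
\[
gh_{p'}(s)g^{-1}h_p(s^{-1})=\id+(s-1)\,p\otimes(w-w_0)\qquad(s\in\K^\times).
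\]
The vector $w-w_0$ spans $(\K p+\K p')\cap p^\perp$. The map $y\mapsto\id+p\otimes y$ takes sums in $p^\perp$ to products, and every scalar is a sum of two scalars different from $-1$. This proves the lemma.
\end{proof}

We apply this to primitive idempotents in a common corner.

\begin{proposition}\label{prop:transvections}
For $i\ne j$ and $x\in\J_{ij}$, the operators $\id+e_i\otimes x$ and $\id+x\otimes e_i$ are short.
\end{proposition}

\begin{proof}
By \eqref{eq:adjoint} it suffices to treat the first operator, and we may assume $x\ne0$. The case $\K=\F_3$ is Lemma~\ref{lem:F3-transvections}, so let $|\K|\ge5$. If $p'$ is a primitive idempotent with $\inner{e_i}{p'}\ne0$, then Proposition~\ref{prop:homologies} and Lemma~\ref{lem:pair}, with $\rho=\inner{e_i}{p'}^2$, show that $\id+e_i\otimes y$ is short for every multiple $y$ of
\[
y(p'):=p'-\inner{e_i}{p'}e_i.
\]
It remains to write $x$ as a linear combination of boundedly many such vectors.

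Suppose that $\J$ is reduced. Choose $t\ne0$ with $1+t^2\nu(x)\ne0$. The elements
\[
p_\pm:=\frac{e_i\pm tx+t^2\nu(x)e_j}{1+t^2\nu(x)}
\]
are nontrivial idempotents of the spin factor $\J_1(e_i+e_j)$, and so they are primitive in $\J$. They are not orthogonal to $e_i$, and $x$ is a multiple of $y(p_+)-y(p_-)$.

Suppose that $\J$ is skew-quaternionic. Write $x=\xi+\xi^\sigma$ with $\xi\in e_iM_n(D)e_j$, and put
\[
p_t:=(e_i+t\xi^\sigma)(e_i+t^2\xi\xi^\sigma)^{-1}(e_i+t\xi),
\]
where the inverse is taken in $e_iM_n(D)e_i$. This is a rational function of $t$, with value $e_i$ and derivative $x$ at $t=0$. For all but finitely many $t\in\K$, it is a primitive idempotent that is not orthogonal to $e_i$. Since $\K$ is infinite, a linear functional that vanishes on the corresponding vectors $y(p_t)$ also vanishes on their derivative at $t=0$, which is $x$. Thus $x$ lies in their span. Ten of them suffice, because $\dim\J_1(e_i+e_j)=10$.
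\end{proof}

Call a basis $\cB$ of $\J$ \emph{adapted} if it is a union of bases of the spaces $\J_{ij}$, where the basis of $\J_{ii}$ is $(e_i)$ in the reduced case and a basis $(e_i,u_i,v_i)$ as in (S4) otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We show that every adapted basis $\cB$ has the required property. For distinct $b,b'\in\cB$, let $\tau_{b,b'}(t)$ be the elementary transvection with $b'\mapsto b'+tb$.

The coordinate functional of $e_i$ is $\inner{e_i}{\cdot}$. For $i\ne j$, that of a basis vector $b\in\J_{ij}$ is $\inner x\cdot$ for some $x\in\J_{ij}$. So $\tau_{e_i,b}(t)$ and $\tau_{b,e_i}(t)$ are short by Proposition~\ref{prop:transvections}. In the skew-quaternionic case, Lemma~\ref{lem:skew} allows us to apply Lemma~\ref{lem:pair} to $u_i$ and $u_i+v_i$. Hence $\tau_{u_i,v_i}(t)$ is short, and conjugation by monomial operators gives all elementary transvections among $e_i,u_i,v_i$.

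The pairs treated so far form a connected graph on $\cB$ of diameter at most four. As in \cite[Lemma~3.6]{GKT}, the commutator relation
\[
\tau_{b,b'}(t)\,\tau_{b',b''}(1)\,\tau_{b,b'}(-t)\,\tau_{b',b''}(-1)=\tau_{b,b''}(t),
\]
valid for distinct $b,b',b''$, now shows that all elementary transvections are short.

The dilations of one particular basis vector are short. They are the operators $h_{e_1}(s)$ in the reduced case, by Lemma~\ref{lem:torus} or, for $\K=\F_3$, by Lemma~\ref{lem:F3-dilations}. In the skew-quaternionic case they are the operators $h_{v_1}(s)$, by Lemma~\ref{lem:skew}. All other dilations are conjugate to these by signed transpositions, which are products of three elementary transvections.
\end{proof}

An operator is \emph{supported} on a subset $\cX\subseteq\cB$ if it preserves $\spanop\cX$ and fixes every vector of $\cB\setminus\cX$. Gaussian elimination and the factorization of permutations into transpositions give the following estimates.

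\begin{corollary}\label{cor:sparse}
An invertible operator supported on $k\ge1$ vectors of an adapted basis has length $O(k^2)$. If it is monomial, it has length $O(k)$. \qed
\end{corollary}

This is already enough when the number $n$ of idempotents $e_i$ is small.

\begin{proposition}\label{prop:small}
If $n\le3$, then $\ell(T)=O(d)$ for every $T\in\GL(\J)$.
\end{proposition}

\begin{proof}
Unless $\J$ is reduced with $n=2$, we have $d\le27$, and Corollary~\ref{cor:sparse} applies. In the remaining case $e_1^\perp=\J_{12}\oplus\K e_2$. By Proposition~\ref{prop:transvections} and Theorem~\ref{thm:local}, the operator $\id+e_1\otimes y$ is then short for every $y\in e_1^\perp$. Conjugating by transpositions of an adapted basis, we see that every matrix that differs from the identity only in the off-diagonal entries of one row is short. A unitriangular matrix is a product of at most $d$ such matrices, and $T$ is a product of one monomial and two unitriangular matrices.
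\end{proof}

\section{Block transvections and the linear bound}\label{sec:blocks}

In this section we extend Proposition~\ref{prop:small} to $n\ge4$. By (S3) and (S4),
\[
\J=H(A,\sigma),\qquad A=M_n(C),\qquad e_i=E_{ii},
\]
where $C$ is an associative algebra of dimension at most $4$. If $\K$ is finite, then $\J=H_n(C,\gamma)$, and by the classification of quadratic forms over finite fields we may take $\gamma=\diag(1,\dots,1,\gamma_n)$. In that case $\sigma$ is transposition on the matrices over $\K$ whose last row and column vanish. We fix an adapted basis $\cB$ containing $E_{ij}+E_{ij}^\sigma$ for all $i<j$.

Put $G_y:=\opL_{1+2y}$ for $y\in\J$. For an idempotent $e$, identify $\J_{1/2}(e)$ with $eA(1-e)$ by $X\mapsto X+X^\sigma$. If $a\in\J_1(e)$ and $b\in\J_0(e)$, then $G_{a+b}$ agrees with $G_a$ on $\J_1(e)$ and with $G_b$ on $\J_0(e)$, and
\begin{equation}\label{eq:sylvester}
G_{a+b}(X)=X+aX+Xb\qquad(X\in eA(1-e)).
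\end{equation}

When $1+y$ is invertible in $A$, set $y^\dagger:=(1+y)^{-1}-1\in\J$. If $y\in\J_1(e)$, then $y^\dagger\in\J_1(e)$. We call $y$ \emph{regular} if $1+y$, $G_y$ and $G_{y^\dagger}$ are all invertible. The regular elements form a Zariski-open set. It contains every $y$ with $y^2=0$, since then $y^\dagger=-y$ and $\opL_y^3=0$.

Fix an integer $m\ge1$ with $12m<n$, and put
\[
f:=e_1+\dots+e_{6m},\qquad W:=\J_{1/2}(f)=fA(1-f).
\]
An operator $g\in\End_\K(W)$ is called \emph{cheap} if there is $\Gamma\in\GL(\J_1(f))$ such that the operator
\[
\Gamma\oplus g\oplus\id\quad\text{on}\quad\J_1(f)\oplus W\oplus\J_0(f)
\]
is short. Nothing is required of $\Gamma$ except invertibility. A product of boundedly many cheap operators is cheap. An element $b\in\J_0(f)$ is called \emph{local} if it is regular and lies in $\J_1(e)$, where $e$ is a sum of at most six of the $e_i$. Finally, for $y\in\J_1(f)$ and $z\in(1-f)A(1-f)$, define
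\[
\Theta(y,z)\colon W\to W,\qquad X\mapsto X+yXz.
\]

\begin{lemma}\label{lem:cheap}
Let $y\in\J_1(f)$, and let $b$ be local.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $y$ is regular, then $\Theta(y,(1+b)^{-1}b)$ is cheap.
\item If $\Theta(y,z)$ is cheap, then so is $\Theta(y,(1+b)^{-1}z(1+b))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be as in the definition of a local element. By \eqref{eq:sylvester}, the invertible operator $G_bG_{b^\dagger}$ is supported on $\J_1(e)$, which has dimension at most $144$. Hence
\[
G_b^{-1}=G_{b^\dagger}(G_bG_{b^\dagger})^{-1}
\]
is short by Corollary~\ref{cor:sparse}.

(a) The short operator $G_yG_{y^\dagger+b}G_b^{-1}$ is invertible on $\J_1(f)$ and is the identity on $\J_0(f)$. On $W$, its three factors act in turn by
\[
X\mapsto X':=X(1+b)^{-1}\mapsto(1+y)^{-1}X'+X'b\mapsto X'+(1+y)X'b=X+yX'b.
\]

(b) Conjugate by $G_b$, which acts on $W$ as right multiplication by $1+b$.
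\end{proof}

We shall use the index sets
\begin{align*}
P&:=\{1,\dots,m\},& Q&:=\{m+1,\dots,2m\},\\
R&:=\{6m+1,\dots,7m\},& S&:=\{7m+1,\dots,8m\},
\end{align*}
and the space $\mathcal M:=\spanop_\K\{E_{kl}:k\in P,\ l\in Q\}$. The next proposition provides a cheap operator that adds one column of $X\in W$, multiplied by a matrix with $m^2$ free entries, to another column.

\begin{proposition}\label{prop:transfer}
For $i\in R$ and $j\in S$ there is an invertible $\kappa\in C$ such that
\[
\Theta\bigl(\kappa^{-1}M+(\kappa^{-1}M)^\sigma,\ \kappa E_{ij}\bigr)
\]
is cheap for every $M\in\mathcal M$.
\end{proposition}

The proof depends on the field. In both cases we use that $y\mapsto\Theta(y,\kappa E_{ij})$ takes sums to products, because $E_{ij}^2=0$.

\subsection{Infinite fields}

Here regularity can be arranged by a general choice of parameters.

\begin{proof}[Proof of Proposition~\ref{prop:transfer} for infinite $\K$]
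Choose $t\ne0$ such that $te_j$ is regular, and put $\lambda:=t/(1+t)$. By Lemma~\ref{lem:cheap}(a), the operator $\Theta(y,e_j)=\Theta(y/\lambda,\lambda e_j)$ is cheap whenever $y/\lambda$ is regular. Let $\Omega$ be the set of $y\in\J_1(f)$ for which $1+y$ is invertible and both $y/\lambda$ and $y^\dagger/\lambda$ are regular. It is Zariski-open in $\J_1(f)$ and contains $0$.

Put $x:=E_{ij}+E_{ij}^\sigma$ and
\[
b_1:=\alpha x,\qquad b_2:=\beta e_i-(1+\beta)\alpha x,\qquad r:=(1+b_1)(1+b_2).
\]
Both $b_1$ and $b_2$ are regular for $\alpha=\beta=0$, so we can choose nonzero $\alpha,\beta\in\K$ for which they are regular, and hence local. The invertible matrix $r$ differs from the identity only in the principal block with indices $i,j$, and
\[
e_jre_i=0,\qquad e_ire_j=-\alpha\beta E_{ij}.
\]
So this block is triangular, its entry $r_{ii}$ is invertible in $C$, and
\[
r^{-1}e_jr=e_j+\kappa E_{ij},\qquad\kappa:=\alpha\beta\,r_{ii}^{-1}.
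\]

Let $y\in\Omega$. Two applications of Lemma~\ref{lem:cheap}(b) show that $\Theta(y,e_j+\kappa E_{ij})$ is cheap. Since $y+y^\dagger+yy^\dagger=0$, the operator
\[
\Theta(y,e_j+\kappa E_{ij})\,\Theta(y^\dagger,e_j)=\Theta(y,\kappa E_{ij})
\]
is cheap as well. For an arbitrary $y\in\J_1(f)$, the nonempty open sets $\Omega$ and $y-\Omega$ intersect. Thus $y$ is a sum of two elements of $\Omega$, and $\Theta(y,\kappa E_{ij})$ is cheap.
\end{proof}

\subsection{Finite fields}

Over a finite field, square-zero elements replace the general choices.

\begin{lemma}\label{lem:four}
Let $\K$ be finite, let $M\in M_k(\K)$, and put $Y:=\left[\begin{smallmatrix}0&M\\M^t&0\end{smallmatrix}\right]$. Then $\diag(Y,0_{4k})$ is a sum of four symmetric square-zero matrices in $M_{6k}(\K)$.
\end{lemma}

\begin{proof}
Since $-1$ is a sum of two squares in $\K$, there are $w_1=1,w_2,w_3\in\K$ with $\sum w_s^2=0$. The block matrix $Z:=(w_sw_tY)_{s,t=1}^3$ is symmetric and has square zero. For $\epsilon,\eta\in\{\pm1\}$, let $D_{\epsilon,\eta}:=\diag(\epsilon I_k,\eta I_k,I_{4k})$. Then
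\[
\diag(Y,0_{4k})=\sum_{\epsilon,\eta}\frac{\epsilon\eta}4\,D_{\epsilon,\eta}ZD_{\epsilon,\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer} for finite $\K$]
We take $\kappa=1$. By Lemma~\ref{lem:four}, $M+M^\sigma$ is a sum of four square-zero elements of $\J_1(f)$. It therefore suffices to show that $\Theta(y,E_{ij})$ is cheap when $y^2=0$. For such $y$, the map $z\mapsto\Theta(y,z)$ takes sums to products.

Let $b,z$ be local elements of square zero. Then $\Theta(y,z)$ is cheap by Lemma~\ref{lem:cheap}(a). By Lemma~\ref{lem:cheap}(b) and the identity
\[
bz-zb=\tfrac12(1+b)z(1-b)-\tfrac12(1-b)z(1+b),
\]
the operator $\Theta(y,bz-zb)$ is also cheap.

The set $\{6m+1,\dots,n-1\}$ contains $i,j$ and has at least six elements. For distinct $s,t$ in it, Lemma~\ref{lem:four} with $k=1$ writes $x_{st}:=E_{st}+E_{ts}$ as a sum of four local square-zero elements. Choose $l\ne i,j$ in this set. Then
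\[
2E_{ij}=x_{ij}+x_{il}x_{lj}-x_{lj}x_{il}.
\]
Hence $E_{ij}$ is a sum of four local square-zero elements and sixteen commutators of such elements, and $\Theta(y,E_{ij})$ is cheap.
\end{proof}

\subsection{Elimination with block-diagonal errors}

The field is again arbitrary. For disjoint $\cX_1,\cX_2\subseteq\cB$, a \emph{block transvection from $\cX_1$ to $\cX_2$} is an operator $\id+F$, where $F$ maps $\cX_1$ into $\spanop\cX_2$ and annihilates $\cB\setminus\cX_1$. Consider the following disjoint subsets of $\cB$, the first two of which lie in $W$:
\[
\cB_1:=\{E_{li}:l\in Q,\ i\in R\},\quad
\cB_2:=\{E_{kj}:k\in P,\ j\in S\},\quad
\cB_3:=\cB\cap\J_1(f).
\]
We have $|\cB_1|=|\cB_2|=m^2$ and $|\cB_3|\le144m^2$.

\begin{lemma}\label{lem:block}
For every block transvection $\id+F$ from $\cB_1$ to $\cB_2$, there is an invertible $\Gamma$ supported on $\cB_3$ with $\ell((\id+F)\Gamma)=O(m^2)$.
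\end{lemma}

\begin{proof}
There are $M_{ij}\in\mathcal M$ such that $F(E_{li})=\sum_{j\in S}M_{ij}E_{lj}$ for all $l\in Q$ and $i\in R$. Let $\kappa_{ij}$ be given by Proposition~\ref{prop:transfer}, put $y_{ij}:=\kappa_{ij}^{-1}M_{ij}+(\kappa_{ij}^{-1}M_{ij})^\sigma$, and define
\[
F'(X):=\sum_{i\in R,\,j\in S}y_{ij}X\kappa_{ij}E_{ij}\qquad(X\in W).
\]
The second summand of $y_{ij}$ annihilates $E_{li}$ for $l\in Q$, and $M_{ij}E_{li}$ has entries in $\K$. Hence $F'$ agrees with $F$ on $\cB_1$. Since $R\cap S=\emptyset$, we have $F'^2=0$, and each of $\id\pm F'/2$ is a product of $m^2$ cheap operators.

Let $\Delta$ be the diagonal operator that is $-1$ on $\cB_1$ and $1$ on the rest of $\cB$. It has length $O(m^2)$ by Corollary~\ref{cor:sparse}. The image of $F'$ lies in the columns indexed by $S$, so $\Delta F'=F'$. On $W$ we therefore have
\[
(\id+\tfrac12F')\,\Delta\,(\id-\tfrac12F')\,\Delta=\id+\tfrac12F'(\id-\Delta)=\id+F.
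\]
The corresponding word is invertible on $\J_1(f)$ and is the identity on $\J_0(f)$.
\end{proof}

Since permutations have linear length, all three blocks can be moved. We now let $m$ vary.

\begin{lemma}\label{lem:move}
Let $\cX_1,\cX_2,\cX_3\subseteq\cB$ be disjoint sets of the same size $h\ge576$. For every block transvection $\id+F$ from $\cX_1$ to $\cX_2$, there is an invertible $\Gamma$ supported on $\cX_3$ with $\ell((\id+F)\Gamma)=O(h)$.
\end{lemma}

\begin{proof}
Take $m:=\lfloor\sqrt h/24\rfloor\ge1$. From $3h\le d\le4n^2$ we get $12m<n$, and moreover $144m^2\le h\le(48m)^2$. Cutting $F$ into blocks writes $\id+F$ as a product of $O(1)$ block transvections, each from an $m^2$-element subset of $\cX_1$ to an $m^2$-element subset of $\cX_2$.

For each factor, choose a permutation of $\cB$ that moves $O(m^2)$ vectors, maps $\cB_1$ and $\cB_2$ onto these two subsets, and maps $\cB_3$ into $\cX_3$. It and its inverse have length $O(m^2)$. Conjugating the word from Lemma~\ref{lem:block} by this permutation realizes the factor up to an invertible operator supported on $\cX_3$. Such operators commute with all the factors, so we may multiply the resulting words.
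\end{proof}

We can now prove the main result of the section.

\begin{theorem}\label{thm:linear}
If $n\ge4$, then $\ell(T)=O(d)$ for every $T\in\GL(\J)$.
\end{theorem}

\begin{proof}
For $1\le k\le d$, let $\Lambda(k)$ be the largest length of an invertible operator supported on at most $k$ vectors of $\cB$. Corollary~\ref{cor:sparse} gives $\Lambda(k)=O(k^2)$. Clearing one row and one column by elementary operations gives $\Lambda(k+1)\le\Lambda(k)+O(k)$. We claim that
\begin{equation}\label{eq:recursion}
\Lambda(3h)\le\Lambda(2h)+O(h)\qquad(576\le h\le d/3).
\end{equation}
Granting this, we have $\Lambda(k)\le\Lambda(2\lfloor k/3\rfloor)+O(k)$ for $1728\le k\le d$, and summing a geometric series gives $\Lambda(d)=O(d)$.

To prove \eqref{eq:recursion}, let $T$ be invertible and supported on $3h$ basis vectors. Split them into three sets of size $h$, and regard $T^{-1}$ as a $3\times3$ block matrix. By Lemma~\ref{lem:move}, left multiplication by an operator of length $O(h)$ can add any left multiple of one block row to another. As a side effect, the remaining block row is multiplied on the left by some invertible matrix. This side effect does not change the kernel of any block. In particular, zero blocks stay zero and invertible blocks stay invertible.

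We perform block elimination, choosing each operation after the previous one has been carried out. For $U,V\in M_h(\K)$ there is $F$ with
\[
\ker(U+FV)=\ker U\cap\ker V;
\]
take $F$ injective on $V(\ker U)$ and with image in a complement of $\im U$. Hence two operations make the $(1,1)$ block invertible, and two more clear the rest of the first block column. One operation, from the third row to the second, then makes the $(2,2)$ block invertible. Two operations clear the rest of the second block column, and two clear the rest of the third. We arrive at a matrix $\diag(U_1,U_2,U_3)$.

Next we use Whitehead's identity
\[
\begin{bmatrix}U&0\\0&U^{-1}\end{bmatrix}
=
\begin{bmatrix}I&U-I\\0&I\end{bmatrix}
\begin{bmatrix}I&0\\I&I\end{bmatrix}
\begin{bmatrix}I&U^{-1}-I\\0&I\end{bmatrix}
\begin{bmatrix}I&0\\-U&I\end{bmatrix}
\]
with $U=U_1^{-1}$. These four operations involve the first two block rows, so their side effects fall on the third. After thirteen operations in all, we have found $N$ with $\ell(N)=O(h)$ and
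\[
NT^{-1}=\diag(I,U_1U_2,U_3')=:T'.
\]
The operator $T'$ is invertible and supported on $2h$ basis vectors. Since $T=T'^{-1}N$, this proves \eqref{eq:recursion}.
\end{proof}

\section{Necessary conditions and the lower bound}\label{sec:necessary}

It remains to show that no other algebra has a full multiplication semigroup, and that the linear bound has the correct order. The first point depends only on the kernels of single multiplication operators.

\begin{proposition}\label{prop:necessity}
Let $\J$ be central simple, and suppose that $\dim\ker\opL_a=1$ for some $a\in\J$. Then $\J$ is reduced or skew-quaternionic.
\end{proposition}

\begin{proof}
Note that $a\notin\K1$. We go through the list in (S2), writing $\bar\K$ for an algebraic closure of $\K$.

\smallskip
\emph{Spin factors.} Suppose that $\J=\K1\oplus V$ is not reduced. Then $q$ does not represent $1$, so it is anisotropic and represents no nonzero square. Write $a=\alpha1+v$ with $0\ne v\in V$. The operator $\opL_a$ is invertible on the field $\K1\oplus\K v$, and it acts by $\alpha$ on the orthogonal complement of $v$ in $V$. Hence $\dim V=2$. The Clifford algebra $D$ of $q$ is then a quaternion algebra, and it is a division algebra because $q$ does not represent $1$. The involution of $D$ that fixes $V$ pointwise has fixed space $\J$, of dimension three, so it is orthogonal. Thus $\J$ is skew-quaternionic with $n=1$.

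\smallskip
\emph{The algebras $H(A,\sigma)$.} Over $\bar\K$, the algebra $\J$ becomes $\End(V)=V\otimes V^*$ if $\sigma$ is unitary; this includes the exchange involution on $B\times B^{\mathrm{op}}$, for which $\J=B^+$. If $\sigma$ is orthogonal or symplectic, then $A\otimes\bar\K=\End(V)\cong V\otimes V$, and $\J$ becomes the space of symmetric or alternating tensors, respectively. In each case $2\opL_a$ is the sum of the actions of $a$ on the two tensor factors. As $\opL_a$ is singular, $a$ has eigenvalues $\lambda$ and $-\lambda$ on $V$, possibly with $\lambda=0$.

Choose corresponding eigenvectors $v$ and $v'$, taking $v'$ in $V^*$ in the unitary case. In the symplectic case they can be chosen independent even if $\lambda=0$, because $\ker a$ is the radical of an alternating form on the even-dimensional space $V$. In the three cases, the tensor
\[
v\otimes v',\qquad v\otimes v'+v'\otimes v,\qquad v\otimes v'-v'\otimes v,
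\]
respectively, is a nonzero element of the kernel of $\opL_a$ over $\bar\K$. This kernel is a line defined over $\K$. So some nonzero element of $\J$ has rank $1$ on $V$ in the unitary case, and rank at most $2$ in the other cases.

The index of a central simple algebra divides the rank of each of its elements in a splitting representation. Thus in the unitary case $A$ is a matrix algebra over its centre, and in the other cases $A$ has index at most $2$. If $\sigma$ is orthogonal and the index is $2$, then $\J$ is skew-quaternionic. Otherwise $A=M_n(C)$ for an associative composition algebra $C$, and $\sigma$ is adjoint to a hermitian form over $C$ with its standard involution. Diagonalizing this form shows that $\J$ is reduced.

\smallskip
\emph{Albert algebras.} Suppose that the cubic norm $N$ is anisotropic. Then none of the roots $\lambda_1,\lambda_2,\lambda_3$ of $N(t1-a)$ lies in $\K$, while their sum does. Over $\bar\K$, the element $a$ is the sum of a nilpotent element of $\bar\K[a]$ and a linear combination of orthogonal idempotents of $\bar\K[a]$ whose coefficients are the distinct roots. Multiplication operators by elements of $\bar\K[a]$ commute, and multiplication by a nilpotent element is nilpotent. By the Peirce decomposition, every eigenvalue of $2\opL_a$ therefore has the form $2\lambda_k$ or $(\lambda_1+\lambda_2+\lambda_3)-\lambda_k$. All these are nonzero, a contradiction. So $\J$ is reduced.
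\end{proof}

The lower bound comes from counting parameters, as in \cite{YeLim}. It holds for most operators.

\begin{proposition}\label{prop:lower}
Let $\J$ be unital. If $\K$ is infinite, the operators of length at most $d$ lie in a proper Zariski-closed subset of $\End_\K(\J)$. If $\K=\F_q$, their proportion in $\End_\K(\J)$ is at most $(q-1)^{1-d}$. In particular, $\ell(\J)\ge d+1$.
\end{proposition}

\begin{proof}
Since $\opL_1=\id$, these operators form the image of the multilinear map
\[
(a_1,\dots,a_d)\mapsto\opL_{a_1}\cdots\opL_{a_d}.
\]
Its value does not change if the $a_i$ are multiplied by scalars with product $1$. Over $\bar\K$, the closure of the image thus has dimension at most $d^2-(d-1)<d^2$. This proves the first assertion, because $\End_\K(\J)$ is Zariski-dense in its scalar extension when $\K$ is infinite. Over $\F_q$, the image has at most
\[
1+\frac{(q^d-1)^d}{(q-1)^{d-1}}\le\frac{q^{d^2}}{(q-1)^{d-1}}
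\]
elements.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

All the ingredients are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). The product of $\J$ is nonzero, and every ideal is invariant under $\End_\K(\J)$, so $\J$ is simple. Its centroid commutes with $\End_\K(\J)$, so $\J$ is central. In a factorization of an operator of rank $d-1$, every factor has rank at least $d-1$ and some factor is singular. This gives (ii). Proposition~\ref{prop:necessity} shows that (ii) implies (iii).

Assume (iii). By Proposition~\ref{prop:small} and Theorem~\ref{thm:linear}, invertible operators have length $O(d)$. An operator of rank $r$ has the form $T_1\Pi T_2$, where $T_1,T_2$ are invertible and $\Pi$ is a product of $d-r$ dilations by zero in an adapted basis. These dilations are short by Theorem~\ref{thm:local}. Hence $\ell(\J)=O(d)$, which proves (i) and the upper bound. The lower bound is Proposition~\ref{prop:lower}.
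\end{proof}

\section{Concluding remarks}

\begin{remark}[Long transvections]
An operator of determinant one is a product of $O(d)$ arbitrary transvections, but this cannot replace Section~\ref{sec:blocks}, because arbitrary transvections are not short. To see this, identify $\End_\K(M_n(\K))$ with $M_n(\K)\otimes M_n(\K)$ through two-sided multiplications. A product of $k$ multiplication operators has tensor rank at most $2^k$. If $B$ is invertible and traceless, then the map
\[
X\mapsto\tr(X)B=\sum_{i,j}BE_{ij}XE_{ji}
\]
has tensor rank $n^2$. So the transvection $X\mapsto X+\tr(X)B$ has length at least $\log_2(n^2-1)$.
\end{remark}

\begin{remark}[Further directions]
Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} show that both the maximal and the typical length have order $d$. The constant $c$ is effective but large, and we have not tried to optimize it. We do not know whether $\ell(M_n(\K)^+)/n^2$ tends to $1$. It also remains open to describe $\JMS(\J)$ for the central simple algebras that fail condition (iii), such as $M_n(D)^+$ for a noncommutative central division algebra $D$.
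\end{remark}

\appendix

\section{The field with three elements}\label{app:F3}

This appendix supplies the two statements over $\K=\F_3$ that were used in Section~\ref{sec:elementary}. Here $\J$ is reduced. We use the fact that every maximal subgroup of $\PSL_3(\F_3)=\PGL_3(\F_3)$ stabilizes a point or a line, has order $39$, or is isomorphic to $S_4$ \cite{Atlas}. In particular, no proper irreducible subgroup contains an element of order $8$.

\begin{lemma}\label{lem:F3-transvections}
For $i\ne j$ and $x\in\J_{ij}$, the operator $\id+e_i\otimes x$ is short.
\end{lemma}

\begin{proof}
A nonzero isotropic vector lies in a hyperbolic plane, and so is a sum of two anisotropic vectors. We may therefore assume that $\nu(x)\ne0$. Put
\[
e:=e_i+e_j,\qquad V:=\K(e_i-e_j)\oplus\K x,\qquad E:=\K e\oplus V.
\]
Then $E$ is a simple spin factor, with $v^2=q(v)e$ for $v\in V$. For $v\in V$ with $q(v)\ne1$, let $g_v:=\opL_{1+v}$. This operator preserves $E$ and $\J_{1/2}(e)$, and it is the identity on $(\J_{ij}\cap x^\perp)\oplus\J_0(e)$. On $E$ it has determinant $1-q(v)\ne0$. By (S1), the operators $2\opL_v$ make $\J_{1/2}(e)$ a module over the Clifford algebra of $q$, which is $M_2(\F_3)$. On this module $g_v$ acts as the unit $1+v/2$.

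The $g_v$ therefore generate a group $G$ that embeds in $\GL(E)\times H$, where $H$ is a quotient of the solvable group $\GL_2(\F_3)$. The order of $G$ is bounded by an absolute constant, so all its elements are short.

The vectors $e_i-e_j\pm x$ satisfy $q\ne1$ and span $V$. Hence a $G$-invariant subspace of $E$ is an ideal, and $G$ acts irreducibly on $E$. One of the vectors $v=x$ and $v=e_i-e_j+x$ satisfies $q(v)=-1$. For this $v$, the operator $g_v$ acts on $\K e\oplus\K v\cong\F_9$ as multiplication by $e+v$, which has order $8$, and it fixes a complementary line of $E$ pointwise. So $G$ maps onto $\PGL(E)$.

Since $\GL(E)=\{\pm1\}\times\SL(E)$ and $\SL(E)$ is perfect, every term of the derived series of $G$ after $G$ itself restricts onto $\SL(E)$. A sufficiently late term acts trivially on $\J_{1/2}(e)$. Thus $G$ contains every operator of determinant one supported on $E$, including $\id+e_i\otimes x$.
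\end{proof}

\begin{lemma}\label{lem:F3-dilations}
The operators $h_{e_1}(s)$, $s\in\F_3$, are short.
\end{lemma}

\begin{proof}
We have $h_{e_1}(0)=\opL_{1-e_1}^2$, so only $s=-1$ needs an argument. By Lemma~\ref{lem:F3-transvections} and the first part of the proof of Theorem~\ref{thm:local}, all elementary transvections relative to an adapted basis are short. Hence so are the operators of determinant one supported on boundedly many of its vectors. It suffices to find one short operator of determinant $-1$ with such a support.

If $n=2$, take the operator $g_v$ with $q(v)=-1$ from the preceding proof, and an adapted basis consisting of $e_1,e_2,x$ and a basis of $\J_{12}\cap x^\perp$.

Let $n\ge3$, and put $e:=e_1+e_2+e_3$. The corner $\J_1(e)=H_3(C,\gamma')$ contains the algebra $H_3(\K,\gamma')$ of self-adjoint operators of a nondegenerate ternary quadratic form. All such forms over $\F_3$ are similar to the trace form of $\F_{27}$, for which multiplications are self-adjoint. Hence $H_3(\K,\gamma')$ contains an element $a$ whose characteristic polynomial is the irreducible cubic $t^3-t^2+t+1$. Its roots in $\F_{27}$ satisfy
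\[
\prod_k\lambda_k=-1,\qquad
\prod_{k<l}\frac{\lambda_k+\lambda_l}2=1,\qquad
\prod_k\frac{\lambda_k+1}2=1.
\]
On $\J_1(e)$, the operator $\opL_a$ has the eigenvalues $\lambda_k$, each once, and $(\lambda_k+\lambda_l)/2$ for $k<l$, each $\dim C$ times. Its determinant there is thus $-1$. The third equation says that $(\lambda_k+1)/2$ has norm $1$, that is, $((\lambda_k+1)/2)^{13}=1$. By (S1), the operator $\opL_{a+1-e}^{13}$ is therefore the identity on $\J_{1/2}(e)$. It is supported on $\J_1(e)$, which has dimension at most $27$, and it has determinant $-1$.
\end{proof}

\end{document}
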